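\documentclass[oneside, reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb, amsmath, amsthm, mathtools}
\usepackage[shortlabels]{enumitem}
\setenumerate[0]{label=(\roman*), font=\normalfont}
\usepackage[colorlinks, allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclarePairedDelimiter{\norm}{\|}{\|}
\newcommand{\C}{\mathbf{C}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\B}{\mathbf{H}}
\newcommand{\Con}{\C_{\leq 1}}
\newcommand{\Isom}{\C_{1}}
\newcommand{\Nats}{\mathbb{N}}
\newcommand{\Reals}{\mathbb{R}}
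\newcommand{\half}{\tfrac12}

\begin{document}
\title[Directed colimits in additive \(*\)-categories]{Directed colimits in additive \(*\)-categories\\[2ex]\footnotesize Completeness without kernels or positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{18M40, 18E05, 46L05, 46M15, 46M40}
\keywords{Hilbert \(*\)-category, directed colimit, contraction, monotone completeness}

\begin{abstract}
Di Meglio and Heunen proved that the isometries of a pre-Hilbert \(*\)-category have directed colimits exactly when its contractions do. We extend this theorem to every additive \(*\)-category in which projections split. Nothing is assumed about kernels, positivity or scalars. We also determine what these colimits force: every object decomposes into a \emph{divisible} part, which lives in a Hilbert \(*\)-category, and a \emph{discrete} part, whose projections commute modulo a square-zero ideal. It follows that a \(*\)-category is a Hilbert \(*\)-category if and only if it has finite orthonormal products, each \(1+f^*f\) is invertible, and its contractions have directed colimits. It also follows that every C*-category with all direct sums is monotone complete.
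\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\textit{Pre-Hilbert \(*\)-categories}~\cite{DM} are the additive \(*\)-categories in which every morphism has an isometric kernel. The assumption about kernels is a strong one. It implies that \(f^*f=0\) only if \(f=0\), that Hermitian endomorphisms are partially ordered, that hom-sets are rational vector spaces, and that contractions have universal dilations, called \emph{codilators}.

\textit{Hilbert \(*\)-categories}, introduced by Di Meglio and Heunen~\cite{DH}, are the pre-Hilbert \(*\)-categories with codirected \(\ell^2\)-limits. The main theorem about them~\cite[Theorem~5.1]{DH} says that, for a pre-Hilbert \(*\)-category, having these \(\ell^2\)-limits is equivalent to having directed colimits of contractions, and also to having directed colimits of isometries. Its proof draws on kernels, the order and codilators throughout.

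This article shows that the equivalence between the two kinds of colimit needs none of these tools. Moreover, wherever \(1+1\) is invertible, the colimits themselves produce kernels, positivity and real scalars for the bounded morphisms.

\subsection{Isometries and contractions}

In any additive \(*\)-category, call \(f\) a \emph{contraction} if \(f^*f+g^*g=1\) for some \(g\). An \emph{orthogonal coproduct} of a family of objects is a universal family of pairwise orthogonal isometries out of them (Definition~\ref{d:coproduct}). Our main result is Theorem~\ref{t:main}.

\begin{theorem*}
For an additive \(*\)-category, the following are equivalent:
\begin{enumerate}
\item its category of contractions has directed colimits;
\item its projections split and its category of isometries has directed colimits;
\item its projections split and it has orthogonal coproducts.
\end{enumerate}
\end{theorem*}

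Projections always split in a pre-Hilbert \(*\)-category, so this contains the corresponding equivalence in~\cite{DH}. In the present generality, both directions between (i) and (ii) need new proofs. Starting from (ii), there are no codilators with which to turn contractions into isometries. Starting from (i), it is not even clear that \(g^*g=-1\) is impossible on a non-zero object.

\subsection{Divisible and discrete objects}

Call an object \emph{divisible} if its endomorphism \(1+1\) is invertible, and \emph{discrete} if no non-zero divisible object embeds in it isometrically. Call a morphism \emph{bounded} if it is a finite sum of contractions. The passage from isometries to contractions rests on the following structure theorem (Theorem~\ref{t:structure}).

\begin{theorem*}
Under the equivalent conditions above, every object is an orthonormal product of a divisible object and a discrete object, and all contractions respect this decomposition. The bounded morphisms between divisible objects form a Hilbert \(*\)-category that is also a real C*-category. A morphism \(f\) with discrete domain is a contraction if and only if \(f^*f\) is a projection.
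\end{theorem*}

The basic example in which all objects are discrete is the category of row- and column-finite integer matrices.

\subsection{Hilbert \texorpdfstring{\(*\)}{*}-categories without kernels}

The conditions above do not control unbounded morphisms, and they do not imply that \(\ell^2\)-limits exist (Example~\ref{x:polynomial}). A single algebraic hypothesis, which every pre-Hilbert \(*\)-category satisfies, closes the gap (Theorem~\ref{t:hilbert}).

\begin{theorem*}
A \(*\)-category is a Hilbert \(*\)-category if and only if it has finite orthonormal products, each \(1+f^*f\) is invertible, and one of conditions \textup{(i)--(iii)} above holds.
\end{theorem*}

Kernels or equalisers are among the axioms in the characterisations of categories of Hilbert spaces in~\cite{HK,HKS,LT}. The closest earlier work that avoids them is that of Paseka and Vetterlein~\cite{PV}, who ask instead that isometries have complements. However, they assume a simple object out of which every non-zero morphism can be normalised, and they postulate that colimit cocones of isometries are jointly epic in the whole category. We use neither a simple object nor Sol\`er's theorem~\cite{Soler}, and we derive the joint epicness that we need.

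Section~\ref{s:examples} applies these results to the direct sums of Fritz and Westerbaan~\cite{FW} and gives counterexamples that delimit the hypotheses.

\section{Recap of additive \texorpdfstring{\(*\)}{*}-categories}

Our terminology follows~\cite{DH}. All categories are locally small, all diagrams are small, and \(0\in\Nats\).

\subsection{Elementary concepts}

A \emph{\(*\)-category} is a category with an involutive contravariant endofunctor \(f\mapsto f^*\) that fixes the objects. An \emph{isometry} satisfies \(f^*f=1\), a \emph{coisometry} satisfies \(ff^*=1\), and a \emph{projection} is a Hermitian idempotent. Morphisms \(f\) and \(g\) are \emph{orthogonal} if \(f^*g=0\). We call \(f\) \emph{null} if \(f^*f=0\).

A finite \emph{orthonormal product} is a biproduct whose injections \(i_k\) and projections \(p_k\) satisfy \(p_k=i_k^*\). If all of these exist, including the empty one, then morphisms can be added, and the involution preserves sums. The \(*\)-category is \emph{additive} if, furthermore, every morphism has a negative. We write \([f;g]\) for a column matrix and \([f,g]\) for a row matrix.

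A projection \emph{splits} if it equals \(mm^*\) for some isometry \(m\). If projections split in an additive \(*\)-category, then each isometry \(m\) has a \emph{complement} \(m^\perp\), obtained by splitting \(1-mm^*\), and \([m,m^\perp]\) is unitary.

Unless stated otherwise, \(\C\) is an additive \(*\)-category.

\subsection{Contractions}

For Hermitian \(a,b\colon X\to X\), write \(a\leq b\) if \(b-a=g^*g\) for some \(g\) with domain \(X\). This is a preorder that is compatible with sums and with the maps \(a\mapsto f^*af\). It need not be antisymmetric. A morphism \(f\) is a contraction when \(f^*f\leq1\), that is, when \([f;g]\) is an isometry for some \(g\). We call any such \(g\) a \emph{defect} of \(f\).

Isometries, projections and null morphisms are contractions. Contractions are closed under composition, negation and \(\oplus\). They are also closed under the involution: if \(f=p_1m\) with \(m\) an isometry, then \(1-ff^*=p_1(1-mm^*)p_1^*\geq0\). So the contractions are exactly the composites of isometries and coisometries, and every submatrix of a contraction is a contraction. The wide subcategories of isometries and of contractions are denoted \(\Isom\) and \(\Con\).

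If \([a;b]\) is an isometry, then \(p=a^*a\) and \(q=b^*b=1-p\) satisfy
\begin{equation}\label{e:pq}
pq=pqp+qpq=x^*x,\qquad\text{where }x=[bp;aq].
\end{equation}

\begin{lemma}\label{l:difference}
If \(a\) and \(a'\) are contractions with the same domain, then \(a^*a-a'^*a'\) is a contraction.
\end{lemma}

\begin{proof}
Define \(p,q\) from \(a\), and \(p',q'\) from \(a'\), as above. By~\eqref{e:pq}, \(1-p^2-q^2=2pq\geq0\). Hence \([p;q]\) is a contraction, and likewise so is \([q';-p']\). Now \(p-p'=pq'-qp'=[p;q]^*[q';-p']\).
\end{proof}

\subsection{Quoted results}

A cone \((g_j)\) on a codirected diagram of contractions is an \emph{\(\ell^2\)-cone} if the morphisms \(g_j^*g_j\) have an upper bound. An \emph{\(\ell^2\)-limit} is an \(\ell^2\)-cone through which each \(\ell^2\)-cone \((g_j)\) factors by a unique \(g\), and for which \(g^*g\) is then a least upper bound of the \(g_j^*g_j\). A \emph{Hilbert \(*\)-category} is an additive \(*\)-category with isometric kernels and all such \(\ell^2\)-limits. We use three known facts.
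\begin{enumerate}[label=(Q\arabic*)]
\item A category has directed colimits if it has colimits of \emph{chains}, that is, of diagrams indexed by ordinals~\cite[Corollary~1.7]{AR}.
\item In a pre-Hilbert \(*\)-category, each \(1+f^*f\) is invertible~\cite[Proposition~6.5]{DM}.
\item A pre-Hilbert \(*\)-category is a Hilbert \(*\)-category if and only if its isometries have directed colimits. In that case it is \emph{monotone complete}: each increasing net of Hermitian endomorphisms that is bounded above has a supremum~\cite[Theorems~5.1 and~3.8]{DH}.
\end{enumerate}
Only (Q1) is needed for Theorem~\ref{t:main}.

\section{Orthogonal coproducts and infinite sums}

This section develops the small amount of infinite matrix calculus that is available without a norm. Section~\ref{s:coproducts} relates orthogonal coproducts to directed colimits. Section~\ref{s:series} uses them to control null morphisms and to sum geometric series.

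\subsection{Orthogonal coproducts}\label{s:coproducts}

The universal property below appears in \cite[Proposition~4.16]{DH} as a consequence of being an \(\ell^2\)-coproduct.

\begin{definition}\label{d:coproduct}
An \emph{orthogonal coproduct} of \((X_j)_{j\in J}\) is a family of pairwise orthogonal isometries \(s_j\colon X_j\to X\) such that, for each family of pairwise orthogonal isometries \(m_j\colon X_j\to Y\), exactly one isometry \(m\colon X\to Y\) satisfies \(ms_j=m_j\) for all \(j\).
\end{definition}

We write \(\bigoplus_jX_j\) for the object \(X\), and use \(s_j\) for the injections of any orthogonal coproduct.

\begin{lemma}\label{l:epic}
If isometries \(s_j\colon X_j\to X\) are jointly epic in \(\Isom\), then they are jointly epic in \(\Con\).
\end{lemma}

\begin{proof}
First let \(c\) be a contraction with \(cs_j=0\) for all \(j\), and let \(g\) be a defect of \(c\). The isometries \([c;0;g]\) and \([0;c;g]\) agree on each \(s_j\), so \(c=0\).

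Now let \(a\) and \(a'\) be contractions that agree on each \(s_j\). By Lemma~\ref{l:difference}, \(c=a^*a-a'^*a'\) is a Hermitian contraction, and \(s_k^*cs_j=0\) for all \(j,k\). Two applications of the first paragraph give \(s_k^*c=0\) and then \(c=0\). Thus \(a\) and \(a'\) have a common defect \(g\). The isometries \([a;g]\) and \([a';g]\) agree on each \(s_j\), so \(a=a'\).
\end{proof}

Taking adjoints, a contraction \(f\) into \(X\) is determined by the morphisms \(s_j^*f\). We refer to either use of the lemma as \emph{comparing entries}. We apply it only to equations in which both sides are contractions.

The lemma also gives a way to recognise orthogonal coproducts. Suppose that \(\bigoplus_jX_j\) exists. Then pairwise orthogonal isometries \(m_j\colon X_j\to Y\) form an orthogonal coproduct if and only if no non-zero contraction vanishes on all of them. For the \emph{if} direction, note that \(1-mm^*\) vanishes on each \(m_j\), so that \(m\) is unitary.

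\begin{lemma}\label{l:diagonal}
Suppose that \(\C\) has orthogonal coproducts. For all contractions \(f_j\colon X_j\to Y_j\), there is a unique contraction \(\bigoplus_jf_j\colon\bigoplus_jX_j\to\bigoplus_jY_j\) such that \((\bigoplus_jf_j)s_k=s_kf_k\) for all \(k\). This construction preserves composition and the involution.
\end{lemma}

\begin{proof}
Choose defects \(g_j\colon X_j\to Z_j\). The morphisms \([s_jf_j;s_jg_j]\) are pairwise orthogonal isometries into \((\bigoplus_jY_j)\oplus(\bigoplus_jZ_j)\). Take the first component of the isometry that they induce. The other claims follow by comparing entries.
\end{proof}

\begin{proposition}\label{p:chains}
Suppose that projections split in \(\C\). Then \(\C\) has orthogonal coproducts if and only if \(\Isom\) has directed colimits.
\end{proposition}

\begin{proof}
An orthogonal coproduct of a family is the same thing as a colimit in \(\Isom\) of the orthonormal products of its finite subfamilies. This proves the \emph{if} direction.

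Conversely, let \((f_{\beta\leq\alpha}\colon X_\beta\to X_\alpha)\) be a chain of isometries. We recursively construct isometries \(d_\alpha\colon D_\alpha\to X_\alpha\) such that \((f_{\beta\leq\alpha}d_\beta)_{\beta\leq\alpha}\) is an orthogonal coproduct. At stage \(\alpha\), the isometries \(f_{\beta\leq\alpha}d_\beta\) with \(\beta<\alpha\) are pairwise orthogonal, so they induce an isometry \(m\colon\bigoplus_{\beta<\alpha}D_\beta\to X_\alpha\). Put \(d_\alpha=m^\perp\). A contraction that vanishes on the enlarged family vanishes on \(m\) and on \(m^\perp\), and so is zero. Hence this family is an orthogonal coproduct.

It follows that \((y_\alpha)\mapsto(y_\alpha d_\alpha)\) is a natural bijection from cocones of isometries on the chain to families of pairwise orthogonal isometries out of the \(D_\alpha\). So \(\bigoplus_\alpha D_\alpha\) is a colimit of the chain in \(\Isom\), with legs \(f_\alpha\) satisfying \(f_\alpha d_\alpha=s_\alpha\). Apply (Q1).
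\end{proof}

\subsection{Null morphisms and geometric series}\label{s:series}

From here to the end of Section~\ref{s:structure}, we assume that \(\C\) has orthogonal coproducts and that its projections split.

Write \(X^{\oplus\Nats}\) for the orthogonal coproduct of countably many copies of \(X\), and \(\sigma\) for the isometry on it with \(\sigma s_n=s_{n+1}\). Comparing entries gives \(s_0^*\sigma=0\). Hence \(s_0s_0^*+\sigma\sigma^*\) is a projection, and comparing entries again gives
\begin{equation}\label{e:shift}
s_0s_0^*+\sigma\sigma^*=1.
\end{equation}
The next proof is the first of three variants of the Eilenberg swindle.

\begin{lemma}\label{l:swindle}
If \((f^*f)^2=0\), then \(ff^*=0\) and \(f^*f=0\).
\end{lemma}

\begin{proof}
Let \(f\colon X\to Y\), and put \(t=f^*f\). Define \(y_n=s_n+2\sum_{k<n}s_k\) and
\[m_n=[f;f;s_n-y_nt]\colon X\to Y\oplus Y\oplus X^{\oplus\Nats}.\]
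The morphisms \(s_l^*y_n\), \(y_l^*s_n\) and \(y_l^*y_n\) are integers, and \(s_l^*y_n+y_l^*s_n=2\) for all \(l,n\). As \(t^2=0\), we obtain \(m_l^*m_n=2t+\delta_{ln}-2t=\delta_{ln}\). The first component of the induced isometry is a contraction \(F\colon X^{\oplus\Nats}\to Y\) with \(Fs_n=f\) for all \(n\). Comparing entries, \(F\sigma=F\). Now~\eqref{e:shift} gives \(FF^*=ff^*+FF^*\), so \(ff^*=0\). Applying this conclusion to \(f^*\) gives \(f^*f=0\).
\end{proof}

\begin{corollary}\label{c:null}
The null morphisms form a two-sided ideal that is closed under the involution, and the composite of two null morphisms is zero. If \(\sum_{k=1}^nf_k^*f_k\) is null, then each \(f_k\) is null.
\end{corollary}

\begin{proof}
Lemma~\ref{l:swindle} gives closure under the involution. Null morphisms are clearly closed under precomposition, and hence also under postcomposition. If \(f\) and \(g\) are null and \(gf\) is defined, then \(c=[g;f^*]\) is null, so the entry \(gf\) of \(cc^*\) is zero. Expanding \((f+g)^*(f+g)\) now shows closure under sums. For the last claim, the column \([f_1;\dots;f_n]\) is null by Lemma~\ref{l:swindle}, and so are its entries.
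\end{proof}

The following construction is a form of Sch\"affer's dilation of a contraction~\cite{Schaffer}.

\begin{lemma}\label{l:series}
For each isometry \([g;d]\colon X\to G\oplus X\), there is a contraction \(h\colon X\to G^{\oplus\Nats}\) such that \(s_n^*h=gd^n\) for all \(n\).
\end{lemma}

\begin{proof}
The isometries \(1\oplus[g;d]\colon G^n\oplus X\to G^{n+1}\oplus X\) form a chain. By Proposition~\ref{p:chains}, it has a cocone of isometries, with apex \(Z\), say. The \(n\)th leg has the form \([m_0,\dots,m_{n-1},y_n]\), where \(y_n=m_ng+y_{n+1}d\). Therefore the \(m_n\) are pairwise orthogonal isometries and \(m_n^*y_0=gd^n\). Let \(m\colon G^{\oplus\Nats}\to Z\) be the induced isometry, and put \(h=m^*y_0\).
\end{proof}

For Hilbert spaces and Hermitian \(d\), the operator \(1-h^*h\) is the strong limit of the powers \(d^{2n}\), which is the projection onto the kernel of \(g\). This remains true here, up to a null error.

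\begin{proposition}\label{p:support}
In Lemma~\ref{l:series}, suppose that \(d\) is Hermitian and that \(gd=d'g\) for some Hermitian contraction \(d'\). Then \(e=1-h^*h\) is a projection, \(ge\) is null, and \(ek=k\) for each contraction \(k\) with \(gk=0\).
\end{proposition}

\begin{proof}
Comparing entries, \(\sigma^*h=hd=(\bigoplus_nd')h\). Thus \(h^*hd=h^*(\bigoplus_nd')h\) is Hermitian, which means that \(d\) commutes with \(e\). By~\eqref{e:shift}, \(h^*h=g^*g+dh^*hd\). Subtracting this from \(1=g^*g+d^2\) gives \(e=ded=ed^2\). Hence \(eg^*g=0\), so \(ge\) is null.

The morphism \(e\) is a contraction, because it equals \(b^*b\) for a defect \(b\) of \(h\). Each \(s_n^*he=d'^nge\) is null. By Corollary~\ref{c:null}, all entries of the contraction \((he)(he)^*\) vanish, so \(he\) is null. Then \((1-e)e=h^*he\) is null too. By~\eqref{e:pq} it has the form \(x^*x\), so it is zero by Lemma~\ref{l:swindle}. Thus \(e\) is a projection.

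Finally, if \(gk=0\), then \(s_n^*hk=d'^ngk=0\) for all \(n\), so \(hk=0\).
\end{proof}

\section{Divisible and discrete objects}\label{s:structure}

Recall that \(X\) is \emph{divisible} if \(1+1\colon X\to X\) has an inverse \(\half\), and \emph{discrete} if every isometry from a divisible object to \(X\) has zero domain. Let \(\B\) be the \(*\)-category of divisible objects and bounded morphisms. This section proves the following theorem.

\begin{theorem}\label{t:structure}
Let \(\C\) be an additive \(*\)-category that has orthogonal coproducts and in which projections split.
\begin{enumerate}
\item A morphism \(a\) with discrete domain is a contraction if and only if \(a^*a\) is a projection. Any two projections on a discrete object have a null commutator.
\item Every object is an orthonormal product of a divisible object and a discrete object. Every contraction between a divisible object and a discrete object, in either direction, is zero.
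\item The hom-sets of \(\B\) are real Banach spaces whose closed unit balls consist of the contractions. Composition is bilinear, and
\[\norm{gf}\leq\norm{g}\norm{f},\qquad\norm{f^*}=\norm{f},\qquad\norm{f}^2\leq\norm{f^*f+g^*g}\]
whenever these expressions are defined.
\item \(\B\) is a Hilbert \(*\)-category.
\end{enumerate}
\end{theorem}

Part~(iii) is what we mean by saying that \(\B\) is a real C*-category; compare~\cite{Palmer}.

\subsection{The decomposition}

Morphisms between divisible objects commute with \(\half\), and \([\half;\half;\half;\half]\) is an isometry. If \(m\) is an isometry into a divisible object, then its domain is divisible, because \(m^*\half m\) is inverse to \(1+1\).

\begin{lemma}\label{l:divisible}
An orthogonal coproduct \(X\) of divisible objects is divisible.
\end{lemma}

\begin{proof}
The isometries \([s_j\half;s_j\half;s_j\half;s_j\half]\) induce an isometry \(X\to X^4\). Comparing entries, its four components are equal, say to \(k\). Then \(4k^*k=1\).
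\end{proof}

For divisible \(X\), apply Lemma~\ref{l:series} with \(d=\half\) and \(g=[\half;\half;\half]\), and compose the result with \(\bigoplus_np_1\). This gives a contraction \(v\colon X\to X^{\oplus\Nats}\) such that
\begin{equation}\label{e:v}
s_n^*v=2^{-n-1}\qquad\text{and hence}\qquad\sigma^*v=\half v.
\end{equation}

\begin{lemma}\label{l:archimedes}
Let \(f\colon X\to Y\) with \(X\) divisible. If some contraction \(F\colon X^{\oplus\Nats}\to Y\) satisfies \(Fs_n=2^nf\) for all \(n\), then \(f=0\).
\end{lemma}

\begin{proof}
Comparing entries, \(F\sigma\half=F\). By~\eqref{e:shift} and~\eqref{e:v},
\[Fv=Fs_0s_0^*v+F\sigma\sigma^*v=f\half+Fv.\qedhere\]
\end{proof}

The idea for part~(i) is that, unless \(a^*a\) is a projection, a geometric series produces a non-zero projection that is divisible by four.

\begin{proof}[Proof of Theorem~\ref{t:structure}\,(i)]
If \(a^*a\) is a projection, then \(1-a^*a\) is a defect of \(a\). Conversely, let \(a\) be a contraction with discrete domain \(X\) and defect \(b\). Define \(p\), \(q\) and \(x\colon X\to G\) as in~\eqref{e:pq}, and put
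\[d=p-q,\qquad c=(1-2bb^*)\oplus(2aa^*-1),\qquad g=[x;x;x;x].\]
Then \(1-d^2=4pq=g^*g\), so \([g;d]\) is an isometry. The Hermitian morphism \(c\) is a contraction by Lemma~\ref{l:difference}, applied to each of \(a^*\) and \(b^*\) together with a defect of it. Also \(bd=(1-2bb^*)b\) and \(ad=(2aa^*-1)a\), so \(xd=cx\). Proposition~\ref{p:support} therefore applies with \(d'=c\oplus c\oplus c\oplus c\). It gives \(h\colon X\to(G^4)^{\oplus\Nats}\) such that \(h^*h\) is a projection and \(g(1-h^*h)\) is null.

For \(1\leq k\leq4\), let \(P_k=\bigoplus_np_k\colon(G^4)^{\oplus\Nats}\to G^{\oplus\Nats}\). By Lemma~\ref{l:diagonal}, the \(P_k^*\) are pairwise orthogonal isometries. Comparing entries, the projection \(\sum_kP_k^*P_k\) is \(1\), and the four contractions \(P_kh\) are equal, say to \(h_0\). Thus \(h^*h=4h_0^*h_0\). If the isometry \(m\) splits \(h^*h\), then \(1=4m^*h_0^*h_0m\), so the domain of \(m\) is divisible. As \(X\) is discrete, \(h^*h=0\). Hence \(g\) is null, so \(x\) is null, and \(p-p^2=x^*x=0\).

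Now let \(p\) and \(q\) be any projections on \(X\). Since \(qp\) is a contraction, \(pqp\) is a projection. So \(y=(1-p)qp\) satisfies \(y^*y=pqp-(pqp)^2=0\), and \(qp-pq=y-y^*\) is null.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:structure}\,(ii)]
Given \(X\), use Zorn's lemma to choose a maximal set of pairwise orthogonal non-zero projections on \(X\) that split through divisible objects. Their splittings induce an isometry \(m\) into \(X\), whose domain is divisible by Lemma~\ref{l:divisible}. By maximality, the domain of \(m^\perp\) is discrete.

For the second claim, it suffices to consider a contraction \(a\colon X\to Y\) with \(X\) discrete and \(Y\) divisible. Put \(b=\half a\). By~(i), both \(b^*b\) and \(4b^*b\) are projections, so \(12b^*b=0\). By Corollary~\ref{c:null}, \(b\) is null, and hence so is \(a^*\). The morphisms \([2^na^*;s_n]\colon Y\to X\oplus Y^{\oplus\Nats}\) are therefore pairwise orthogonal isometries. Applying Lemma~\ref{l:archimedes} to the first component of the induced isometry gives \(a^*=0\).
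\end{proof}

In particular, finite orthonormal products of discrete objects are discrete.

\subsection{Norms and kernels}

All objects in this subsection are divisible. Each non-negative dyadic rational \(t\) is a sum of squares of dyadic rationals, so \(a\geq0\) implies \(ta\geq0\). The parallelogram identity then shows that the midpoint of two contractions is a contraction. For bounded \(f\), define
\[\norm{f}=\inf\{m/n\mid m,n\geq1\text{ and }nf\text{ is a sum of }m\text{ contractions}\}.\]
This is a version of the canonical seminorm of an ordered \(*\)-ring; see, e.g.,~\cite{Cimpric}.

\begin{proof}[Proof of Theorem~\ref{t:structure}\,(iii)]
Directly from the definition, \(\norm{-}\) is subadditive, submultiplicative and invariant under the involution, and it is at most \(1\) on contractions. It is absolutely homogeneous for integers, and hence for dyadic rationals.

Suppose that \(\norm{f}<1\), so that \(nf\) is a sum of \(m<n\) contractions. Choose a dyadic rational \(t=l/2^k\) with \(1/n\leq t\leq1/m\). After padding with zeros, \(tnf\) is an average of \(2^k\) contractions, so it is a contraction. As \(tn\geq1\), we get \(f^*f\leq(tn)^2f^*f\leq1\). So \(f\) is a contraction.

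If \(\norm{f}=0\), then every \(2^{2n+1}f\) is therefore a contraction. The contraction \(F=v^*\bigoplus_n2^{2n+1}f\) satisfies \(Fs_n=2^nf\), so \(f=0\) by Lemma~\ref{l:archimedes}.

For completeness, note that every Cauchy sequence has a subsequence whose successive differences are \(4^{-n-1}c_n\) for contractions \(c_n\). Consider the contractions \(t_N=v^*(\bigoplus_nc_{N+n})v\). Since \((\bigoplus_nc_{N+n})\sigma=\sigma\bigoplus_nc_{N+1+n}\), equations~\eqref{e:shift} and~\eqref{e:v} give \(t_N=\frac14(c_N+t_{N+1})\). Hence
\[\norm[\Big]{t_0-\sum_{n<N}4^{-n-1}c_n}=4^{-N}\norm{t_N}\leq4^{-N},\]
and the subsequence converges. The action of the dyadic rationals now extends by continuity to \(\Reals\). This makes each hom-set a Banach space, composition bilinear and the involution linear.

If \(a\) is Hermitian and \(\norm{a}\leq1\), then the binomial series converges absolutely to a Hermitian square root \((1-a)^{1/2}\) of \(1-a\). So if \(\norm{f^*f+g^*g}\leq1\), then \(f\) is a contraction with a defect in \(\B\), and thus \(\norm{f}\leq1\). Rescaling gives the last inequality in~(iii). The case \(g=0\) shows that every morphism of norm at most \(1\) is a contraction.
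\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:structure}\,(iv)]
The additive \(*\)-category \(\B\) inherits split projections and orthogonal coproducts from \(\C\). By Proposition~\ref{p:chains} and (Q3), it suffices to find an isometric kernel of each \(f\) in \(\B\). We may assume that \(\norm{f}\leq1\). The Hermitian contractions \(d=(1-f^*f)^{1/2}\) and \(d'=(1-ff^*)^{1/2}\) satisfy \(fd=d'f\), and \([f;d]\) is an isometry. Let \(e\) be the projection from Proposition~\ref{p:support}. Then \(fe\) is null, so it is zero by~(iii). If \(fk=0\) in \(\B\), then \(ek=k\), because \(k\) is a multiple of a contraction. Hence an isometry that splits \(e\) is a kernel of \(f\).
\end{proof}

\section{Equivalence of the completeness conditions}

We can now prove the main result.

\begin{theorem}\label{t:main}
For an additive \(*\)-category \(\C\), the following are equivalent:
\begin{enumerate}
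\item \(\Con\) has directed colimits;
\item projections split in \(\C\), and \(\Isom\) has directed colimits;
\item projections split in \(\C\), and \(\C\) has orthogonal coproducts.
\end{enumerate}
When they hold, the inclusion of \(\Isom\) into \(\Con\) preserves directed colimits.
\end{theorem}

Conditions (ii) and (iii) are equivalent by Proposition~\ref{p:chains}. Section~\ref{s:forward} shows that they imply (i). Section~\ref{s:backward} proves the converse, together with the last claim. Section~\ref{s:hilbert} then returns to Hilbert \(*\)-categories.

\subsection{From isometries to contractions}\label{s:forward}

Assume (ii) and (iii). Call a family \((b_j\colon X_j\to Y)_{j\in J}\) \emph{contractive} if, for each finite \(F\subseteq J\), the row \(b_F\colon X_F\to Y\) with entries \(b_j\) is a contraction. Here \(X_F=\bigoplus_{j\in F}X_j\).

\begin{lemma}\label{l:rows}
For each contractive family \((b_j\colon X_j\to Y)_{j\in J}\), there is a contraction \(b\colon\bigoplus_jX_j\to Y\) with \(bs_j=b_j\) for all \(j\).
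\end{lemma}

The divisible case adapts the proof of~\cite[Proposition~5.2]{DH}, with square roots of Gram matrices in place of codilators.

\begin{proof}
Decompose \(Y\) and each \(X_j\) as in Theorem~\ref{t:structure}\,(ii). Each \(b_j\) is then diagonal. Moreover, \(\bigoplus_jX_j\) is the orthonormal product of the orthogonal coproduct of the divisible parts with that of the discrete parts. So there are two cases to consider.

Suppose first that all of the objects are divisible. Fix a real number \(0<r<1\). For finite \(F\subseteq J\), the endomorphism
\[a_F=1+r\begin{bmatrix}0&b_F^*\\b_F&0\end{bmatrix}\]
of \(X_F\oplus Y\) satisfies \(\norm{a_F-1}<1\), so it has an invertible Hermitian square root \(w_F\). For \(F\subseteq F'\), the inclusion \(\iota\colon X_F\oplus Y\to X_{F'}\oplus Y\) satisfies \(\iota^*a_{F'}\iota=a_F\). The morphisms \(w_{F'}\iota w_F^{-1}\) thus form a directed diagram of isometries. Let \((z_F)\) be a cocone of isometries on it.

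The morphisms \(z_Fw_F\) are compatible with the inclusions \(\iota\), and \((z_Fw_F)^*z_Fw_F=a_F\). So they restrict to pairwise orthogonal isometries \(m_j\) on the \(X_j\) and to an isometry \(t\) on \(Y\), with \(t^*m_j=rb_j\). If \(m\) is the isometry induced by the \(m_j\), then the contraction \(c_r=t^*m\) satisfies \(c_rs_j=rb_j\). Comparing entries, \(r'c_r=rc_{r'}\). Hence \(b=r^{-1}c_r\) is independent of \(r\), and letting \(r\to1\) gives \(\norm{b}\leq1\).

Suppose next that all of the objects are discrete. Each \(b_j^*b_j\) is a projection, so we may write \(X_j=X_j'\oplus X_j''\) and \(b_j=[u_j,n_j]\), with \(u_j\) an isometry and \(n_j\) null. For \(j\neq k\), the row \([u_j,u_k]\) is a contraction with discrete domain. Therefore
\[\begin{bmatrix}1&u_j^*u_k\\u_k^*u_j&1\end{bmatrix}\]
is idempotent, which forces \(u_j^*u_k=0\). So the \(u_j\) induce an isometry \(u\colon\bigoplus_jX_j'\to Y\).

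By Corollary~\ref{c:null}, \(n_j^*n_k=0\) for all \(j,k\). The morphisms \([n_j;s_j]\) are thus pairwise orthogonal isometries, and they yield a contraction \(n\colon\bigoplus_jX_j''\to Y\) with \(ns_j=n_j\). Comparing entries, \(n^*n=0\). Put \(b=[u,n]\). Since composites of two null morphisms vanish,
\[b^*b=\begin{bmatrix}1&u^*n\\n^*u&0\end{bmatrix}\]
is a projection. So \(b\) is a contraction, and it has the required entries.
\end{proof}

\begin{corollary}\label{c:preserve}
The colimit in \(\Isom\) of a chain of isometries is a colimit in \(\Con\).
\end{corollary}

\begin{proof}
Use the notation from the proof of Proposition~\ref{p:chains}. If \((y_\alpha)\) is a cocone of contractions, then \((y_\alpha d_\alpha)\) is contractive, since each of its finite rows is the composite of an isometry with some \(y_\alpha\). Lemma~\ref{l:rows} gives a contraction \(y\) with \(ys_\alpha=y_\alpha d_\alpha\). By Lemma~\ref{l:epic}, \(yf_\alpha=y_\alpha\) for all \(\alpha\), and no other contraction has this property.
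\end{proof}

It remains to present an arbitrary chain of contractions as the quotient of one chain of isometries by another.

\begin{proposition}
The category \(\Con\) has directed colimits.
\end{proposition}

\begin{proof}
By (Q1), it suffices to consider a chain \((h_{\beta\leq\alpha}\colon Z_\beta\to Z_\alpha)\) of contractions. We recursively construct objects \(T_\alpha=Z_\alpha\oplus K_\alpha\) and a chain of isometries \(f_{\beta\leq\alpha}\colon T_\beta\to T_\alpha\) such that
\begin{equation}\label{e:triangular}
p_1f_{\beta\leq\alpha}=h_{\beta\leq\alpha}p_1.
\end{equation}
At stage \(\alpha\), let \((t_\beta\colon T_\beta\to T_{<\alpha})_{\beta<\alpha}\) be the colimit in \(\Isom\) of the part already constructed; for \(\alpha=0\) it is the zero object. Corollary~\ref{c:preserve} gives a contraction \(c\colon T_{<\alpha}\to Z_\alpha\) with \(ct_\beta=h_{\beta\leq\alpha}p_1\). Choose a defect \(g\colon T_{<\alpha}\to K_\alpha\) of \(c\), and put \(f_{\beta\leq\alpha}=[c;g]t_\beta\) for \(\beta<\alpha\).

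By~\eqref{e:triangular}, this chain restricts to a chain of isometries between the objects \(K_\alpha\). Let \(k\colon K\to T\) be the induced isometry between the colimits of the two chains, and let \(k^\perp\colon Z\to T\) be its complement. For each object \(Y\), consider
\begin{itemize}
\item the cocones of contractions \(Z_\alpha\to Y\),
\item the cocones of contractions \(T_\alpha\to Y\) that vanish on each \(K_\alpha\),
\item the contractions \(y\colon T\to Y\) with \(yk=0\), and
\item the contractions \(Z\to Y\).
\end{itemize}
Composition with \(p_1\) identifies the first set with the second. Corollary~\ref{c:preserve}, applied to both chains, identifies the second with the third. Composition with \(k^\perp\) identifies the third with the fourth. These bijections are natural in \(Y\), so \(Z\) is a colimit of the original chain.
\end{proof}

\subsection{From contractions to isometries}\label{s:backward}

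Now assume only that \(\Con\) has directed colimits. If \(\leq\) were known to be antisymmetric, then the argument of \cite[Lemma~20]{HKS} and \cite[Proposition~3.6]{DH} would apply. Most of our work goes into proving antisymmetry. The results of Sections~\ref{s:series} and~\ref{s:structure} are not available for this.

Call \(f\) \emph{infinitesimal} if \(nf\) is a contraction for every integer \(n\). This holds whenever \(f^*f\leq0\).

\begin{lemma}\label{l:infinitesimal}
Infinitesimal morphisms are closed under sums, the involution, and composition on either side with bounded morphisms. If contractions \(r\) and \(s\) satisfy \(rs=1\), then \(s-r^*\) is infinitesimal.
\end{lemma}

\begin{proof}
Closure under the involution and under composition with contractions is clear, so for the first claim we need only treat sums. Let \(f\) and \(g\) be infinitesimal, and put \(a=2f^*f\), \(b=2g^*g\) and \(c=a+b\). From \(4ff^*\leq1\) we get \(2a^2\leq a\), and similarly \(2b^2\leq b\). Hence \(c^2\leq2a^2+2b^2\leq c\), and so \(1-c=(1-c)^2+(c-c^2)\geq0\). Thus \((f+g)^*(f+g)\leq c\leq1\). The same argument applies to \(nf\) and \(ng\).

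For the second claim, \((s-r^*)^*(s-r^*)=s^*s-2+rr^*\leq0\).
\end{proof}

The obstacle to repeating the swindle of Lemma~\ref{l:swindle} is that the injections into a countable coproduct are not yet known to be orthogonal. We get around this with a pigeonhole argument in a much larger coproduct. Playing products against coproducts over a large index set goes back to Chase~\cite{Chase}.

\begin{proposition}\label{p:pigeonhole}
If \(f\colon X\to Y\) is null, then so is \(f^*\).
\end{proposition}

\begin{proof}
For each set \(J\), take the colimit in \(\Con\) of the objects \(X^F\), for finite \(F\subseteq J\). This gives an object \(S_J\) and a contractive family \((t_j\colon X\to S_J)_{j\in J}\) such that \(b\mapsto(bt_j)_j\) is a bijection from contractions out of \(S_J\) to contractive families. In particular, we may still compare entries of contractions into and out of \(S_J\).

There are contractions \(r_j\colon S_J\to X\) with \(r_jt_k=\delta_{jk}\). The family \((r_j^*)\) is contractive, since the column \((r_j)_{j\in F}\) is the contraction \(S_J\to X^F\) that sends \(t_j\) to \(i_j\) for \(j\in F\) and the other \(t_j\) to zero. By Lemma~\ref{l:infinitesimal}, \(t_j^*-r_j\) is infinitesimal. Hence
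\begin{equation}\label{e:gram}
t_j^*t_k-\delta_{jk}\text{ is infinitesimal for all }j,k\in J.
\end{equation}

\emph{Step 1: the shift.} Put \(S=S_\Nats\), and write \(s_n\) for its injections. From now on, \(r_n\) refers to \(S\). Define contractions \(\sigma,\rho,\theta\colon S\to S\) by
\[\sigma s_n=s_{n+1},\qquad\rho s_0=0,\qquad\rho s_{n+1}=s_n,\qquad\theta s_n=r_n^*.\]
Comparing entries gives
\[\theta^*=\theta,\quad s_n^*\theta=r_n,\quad\theta\rho=\sigma^*\theta,\quad\rho\sigma=1,\quad r_0\sigma=0,\quad r_n\rho=r_{n+1}.\]
So \(u=1-s_0r_0-\sigma\rho\) is a bounded idempotent that vanishes on each \(s_n\). By Lemma~\ref{l:infinitesimal}, \(s_0-r_0^*\) and \(\sigma-\rho^*\) are infinitesimal, and hence so are \(u-u^*\) and \((u-u^*)u\). The last of these is thus a contraction that vanishes on each \(s_n\), so it is zero. Then \(u=u^*u\) is a projection, and therefore also zero. By iteration,
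\begin{equation}\label{e:expansion}
1=\sum_{n<N}s_nr_n+\sigma^N\rho^N\qquad\text{for all }N.
\end{equation}

\emph{Step 2: a partial inverse of \(\theta\).} We construct a bounded \(\lambda\colon S\to S\) such that
\begin{equation}\label{e:inverse}
\lambda\theta y=y\qquad\text{and}\qquad z\theta\lambda^*=z
\end{equation}
for all infinitesimal \(y\) with codomain \(S\) and all infinitesimal \(z\) with domain \(S\). The second equation follows from the first by taking adjoints.

Choose disjoint sets \(J_0,J_1,\dots\) such that \(J_n\) has more elements than there are functions \(J_0\cup\dots\cup J_{n-1}\to\C(X,X)\), and let \(J\) be their union. For each \(n\), there are distinct \(k_n,l_n\in J_n\) such that
\[t_j^*t_{k_n}=t_j^*t_{l_n}\qquad\text{for all }j\in J_0\cup\dots\cup J_{n-1}.\]
Define contractions \(a,a'\colon S\to S_J\) by \(as_n=t_{k_n}\) and \(a's_n=t_{l_n}\). Let \(q\colon S_J\to S\) be the contraction that sends each \(t_{k_n}\) to \(s_n\) and the other \(t_j\) to zero. Define \(q'\) in the same way from the \(l_n\). Then \(qa=1\) and \(qa'=0\).

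Put \(b_{jn}=t_j^*(a-a')s_n\). If \(j\in J_m\), then comparing entries gives \(t_j^*a\sigma^{m+1}=t_j^*a'\sigma^{m+1}\). By~\eqref{e:expansion},
\[t_j^*(a-a')=\sum_{n\leq m}b_{jn}r_n=\Big(\sum_{n\leq m}s_nb_{jn}^*\Big)^*\theta.\]
By~\eqref{e:gram}, the morphism
\[\sum_{n\leq m}s_nb_{jn}^*-(q-q')t_j=\sum_{n\leq m}s_n(b_{jn}-\delta_{jk_n}+\delta_{jl_n})^*\]
is infinitesimal. Every family of infinitesimal morphisms is contractive by Lemma~\ref{l:infinitesimal}, so these morphisms are the entries \(ct_j\) of a contraction \(c\colon S_J\to S\). The bounded morphism \(w=q-q'+c\) then satisfies
\[t_j^*w^*\theta=t_j^*(a-a')\qquad\text{for all }j\in J.\]
If \(y\) is infinitesimal, then \(w^*\theta y\) and \((a-a')y\) are contractions with the same entries, so they are equal. Composing with \(q\) proves~\eqref{e:inverse} for \(\lambda=qw^*\).

\emph{Step 3: the swindle.} Every row \([f,\dots,f]\) is null, so there is a contraction \(F\colon S\to Y\) with \(Fs_n=f\) for all \(n\). Comparing entries, \(F^*F=0\) and \(F\sigma=F\). In particular, \(F\) is infinitesimal, and \(F(1-\rho)=fr_0\) by~\eqref{e:expansion}. Using~\eqref{e:inverse} three times,
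\begin{align*}
ff^*&=fs_0^*F^*=fs_0^*\theta\lambda^*F^*=F(1-\rho)\lambda^*F^*=F\lambda\theta(1-\rho)\lambda^*F^*\\
&=F\lambda(1-\sigma^*)\theta\lambda^*F^*=F\lambda(1-\sigma^*)F^*=0.\qedhere
\end{align*}
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{t:main}]
If \(x^*x+y^*y=0\), then \([x;y]\) is null. By Proposition~\ref{p:pigeonhole}, \([x;y][x;y]^*=0\). So \(xx^*=0\), and a second application gives \(x^*x=0\). Thus \(\leq\) is antisymmetric. It follows that if contractions \(r\) and \(s\) satisfy \(rs=1\), then \(s\) is an isometry, because \(1=s^*r^*rs\leq s^*s\leq1\).

Idempotents split in any category with directed colimits. So each projection \(p\) equals \(sr\) for contractions with \(rs=1\). Then \(s\) is an isometry, \(pss^*=ss^*\) and \(ss^*p=p\). Taking the adjoint of the last equation gives \(p=ss^*\).

Finally, let \((f_j\colon X_j\to X)\) be a colimit in \(\Con\) of a directed diagram of isometries \(f_{j\leq k}\). For each \(i\), the cocone \((f_{i\leq j}^*)_{j\geq i}\) on the tail of the diagram induces a contraction \(r\) with \(rf_i=1\). So each \(f_i\) is an isometry. Let \(g\) be the contraction induced by a cocone of isometries. For \(l\geq j,k\), we have \(f_k^*g^*gf_j=f_{k\leq l}^*f_{j\leq l}=f_k^*f_j\), and hence \(g^*g=1\). So \((f_j)\) is also a colimit in \(\Isom\).
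\end{proof}

\subsection{Hilbert \texorpdfstring{\(*\)}{*}-categories}\label{s:hilbert}

In the next theorem, even additivity is a conclusion.

\begin{theorem}\label{t:hilbert}
A \(*\)-category \(\C\) is a Hilbert \(*\)-category if and only if it has finite orthonormal products, \(1+f^*f\) is invertible for every morphism \(f\), and one of the three conditions of Theorem~\ref{t:main} holds.
\end{theorem}

The proof reduces arbitrary morphisms to contractions by a bounded transform, as is done in~\cite{DM}.

\begin{proof}
In a Hilbert \(*\)-category, an isometric kernel of \(1-p\) splits the projection \(p\). So the \emph{only if} direction follows from (Q2) and (Q3).

For the converse, first take \(f=[1,1]\colon X\oplus X\to X\). The first column \([x;y]\) of \((1+f^*f)^{-1}\) satisfies \(2x+y=1\) and \(x+2y=0\), so \(1+3y=0\). Hence \(\C\) is additive, and all three conditions of Theorem~\ref{t:main} hold. Taking \(f=1\) shows that every object is divisible.

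For each \(f\), put \(t=f^*f\) and \(\hat f=f(1+t)^{-1}=(1+ff^*)^{-1}f\). This is a contraction, because
\[1-\hat f^*\hat f=(1+t)^{-1}(1+t+t^2)(1+t)^{-1}\geq0.\]
By Theorem~\ref{t:structure}, \(\hat f\) has an isometric kernel \(m\) in \(\B\), and then \(fm=0\). If \(fk=0\), then \(\hat f\hat k=0\), so \(\hat k=mm^*\hat k\), and so \(k=mm^*k\). Thus \(m\) is a kernel of \(f\) in \(\C\). Hence \(\C\) is a pre-Hilbert \(*\)-category, and (Q3) applies.
\end{proof}

\section{Examples and counterexamples}\label{s:examples}

\subsection{C*-categories}

For conclusions about endomorphisms, even the splitting of projections is unnecessary.

\begin{proposition}\label{p:endomorphisms}
In an additive \(*\)-category with orthogonal coproducts, the bounded endomorphisms of each divisible object form a monotone complete real C*-algebra.
\end{proposition}

\begin{proof}
Form the additive \(*\)-category whose objects are pairs \((X,p)\), with \(p\) a projection on \(X\), and whose morphisms \((X,p)\to(Y,q)\) are the \(f\) with \(f=qfp\). Its projections split. It contains \(\C\) as a full subcategory, with the same preorders and contractions. By Theorem~\ref{t:structure} and (Q3), it suffices to show that it has orthogonal coproducts.

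Given objects \((X_j,e_j)\), put \(X=\bigoplus_jX_j\) and \(e=\bigoplus_je_j\), which is a projection by Lemma~\ref{l:diagonal}. The morphisms \(s_je_j\colon(X_j,e_j)\to(X,e)\) are pairwise orthogonal isometries. Let \(m_j\colon(X_j,e_j)\to(Y,q)\) be another such family. In \(\C\), the morphisms \([m_j;s_j(1-e_j)]\) are pairwise orthogonal isometries, so they induce an isometry \([m;n]\). Comparing entries, \(n=1-e\) and \(m=qme\). Hence \(m\) is an isometry \((X,e)\to(Y,q)\) with \(ms_je_j=m_j\). Any such isometry is a contraction in \(\C\) with entries \(m_j\), so \(m\) is unique.
\end{proof}

A \emph{direct sum} in a C*-category~\cite[Section~4]{FW} is a family \((\kappa_j\colon X_j\to X)\) with the following property. For each \(Y\), the map \(f\mapsto(f\kappa_j)\) is an isometric bijection from morphisms \(X\to Y\) to the families \((f_j)\) for which the norm \(\sup_F\norm{\sum_{j\in F}f_jf_j^*}^{1/2}\) is finite, where \(F\) ranges over finite sets of indices.

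\begin{corollary}
Every C*-category with all direct sums is monotone complete. It is a Hilbert \(*\)-category if its projections split.
\end{corollary}

\begin{proof}
As in the proof of~\cite[Theorem~5.1]{FW}, each \(\kappa_j\) has norm at most \(1\), as does the morphism \(\pi_j\) with \(\pi_j\kappa_k=\delta_{jk}\). Then \((\kappa_j-\pi_j^*)^*(\kappa_j-\pi_j^*)\leq0\), so \(\pi_j=\kappa_j^*\). Thus the \(\kappa_j\) are jointly epic, pairwise orthogonal isometries, and finite direct sums are orthonormal products. Pairwise orthogonal isometries \(m_j\) satisfy \(\sum_{j\in F}m_jm_j^*\leq1\), so they induce a unique morphism \(m\), and \(m^*m=1\) by joint epicness. Hence direct sums are orthogonal coproducts. Every morphism of a C*-category is bounded and every \(1+f^*f\) is invertible, so Proposition~\ref{p:endomorphisms} and Theorem~\ref{t:hilbert} apply.
\end{proof}

\subsection{Beyond pre-Hilbert \texorpdfstring{\(*\)}{*}-categories}

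The following two categories satisfy the conditions of Theorem~\ref{t:main} without being pre-Hilbert \(*\)-categories.

\begin{example}\label{x:integer}
Take sets as objects. Take as morphisms the expressions \(a+\varepsilon b\), where \(a\) is a row- and column-finite integer matrix and \(b\) is any integer matrix. Compose using \(\varepsilon^2=0\), and let the involution transpose both matrices. The isometries are the morphisms for which \(a\) is an injection with signs and \(a^*b+b^*a=0\). Concatenating columns shows that disjoint unions are orthogonal coproducts.

In a projection \(p+\varepsilon b\), the matrix \(p\) equals \(ii^*\) for the inclusion \(i\) of a subset, and \(b=b^*=pb+bp\). So \((1+\varepsilon b)i\) splits it. Every object is discrete, and every \(\varepsilon b\) is null. Thus discrete objects and non-zero null morphisms both occur.
\end{example}

\begin{example}\label{x:polynomial}
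Take real Hilbert spaces as objects. Take as morphisms the polynomials in a central Hermitian variable \(t\) whose coefficients are bounded operators, with the coefficient of \(t^1\) of finite rank. Leading coefficients show that all contractions and projections are constant. So the conditions of Theorem~\ref{t:main} hold, and every object is divisible.

Nevertheless, the diagram of truncations \(\Reals^{n+1}\to\Reals^n\) has no \(\ell^2\)-limit. Let \(\pi_n\colon\ell^2(\Nats)\to\Reals^n\) be the truncation, and put \(e_n=\pi_n^*\pi_n\). The cone \((t\pi_n)\) is an \(\ell^2\)-cone, because
\[(1+t^2)^2-t^2e_n=g^*g\qquad\text{for}\qquad g=[(1+t^2)(1-e_n);e_n;te_n;t^2e_n].\]
The legs of an \(\ell^2\)-limit would be contractions, and hence constant. The coefficient of \(t^1\) in the mediating morphism would then be injective on \(\ell^2(\Nats)\), which is impossible.
\end{example}

\subsection{Necessity of the hypotheses}

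Example~\ref{x:polynomial} shows that Theorem~\ref{t:hilbert} needs the invertibility of \(1+f^*f\). The Hilbert spaces whose dimension is even or infinite show that conditions (ii) and (iii) need the splitting of projections. We next show that both halves of the universal property in Definition~\ref{d:coproduct} are needed. In the next two examples, the category is additive, projections split, and each \(1+f^*f\) is invertible.

\begin{example}[Existence]
In the category of Hilbert \(C[0,1]\)-modules and adjointable maps, the injections into the usual direct sum of a family are jointly epic, pairwise orthogonal isometries. This is not a Hilbert \(*\)-category, because \(C[0,1]\) is not monotone complete.
\end{example}

\begin{example}[Uniqueness]
Take real Hilbert spaces as objects. A morphism \(X\to Y\) is a pair \((a,\beta)\) of a bounded operator and an arbitrary bilinear form on \(Y\times X\). The involution takes the adjoint of \(a\) and swaps the arguments of \(\beta\). The composite \((a',\beta')(a,\beta)\) consists of \(a'a\) and the form \((z,x)\mapsto\beta'(z,ax)+\beta(a'^*z,x)\). The pairs \((0,\beta)\) form a square-zero ideal. Hence each \(1+f^*f\) is invertible, and projections split as in Example~\ref{x:integer}. These pairs are null, so this is not a pre-Hilbert \(*\)-category.

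Let \((a_j,\beta_j)\colon X_j\to Y\) be pairwise orthogonal isometries. Let \(V\) be the algebraic direct sum of the \(X_j\), and let \(X\) be its completion. The \(a_j\) combine into an isometric operator \(a\colon X\to Y\). The \(\beta_j\) combine into a form \(\gamma\) on \(Y\times V\) for which \(\gamma(av,v')\) is antisymmetric in \(v\) and \(v'\). Choose a linear retraction \(\pi\colon X\to V\), and put
\[\beta(y,x)=\gamma(y,\pi x)-\gamma\big(a(x-\pi x),\pi a^*y\big).\]
Then \(\beta\) extends \(\gamma\), and \(\beta(ax,x')\) is antisymmetric. So \((a,\beta)\) is a mediating isometry.
\end{example}

Finally, Theorem~\ref{t:main} fails without negatives. In that setting we take the contractions to be the composites of isometries and coisometries, so that they are still closed under the involution.

\begin{example}[Additivity]
Let \(P\) be the meet-semilattice with elements
\[\bot<a,b<\dots<x_2<x_1<x_0,\]
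where \(a\) and \(b\) are incomparable. Take families of elements of \(P\) as objects. A morphism \((y_i)\to(z_k)\) is a row- and column-finite matrix whose \((k,i)\) entry is a finite formal sum of elements below \(y_i\wedge z_k\). Multiply elements by taking meets, and let the involution be transposition. Finite disjoint unions are orthonormal products.

Counting terms shows that projections are diagonal with at most one term per entry, so they split. It also shows that the isometries correspond to the injections \(\varphi\) with \(y_i\leq z_{\varphi(i)}\). The isometries have directed colimits, because every directed subset of \(P\) has a greatest element. The contractions are the matrices with at most one term in each row and column. Let \(\D\) be the category that they form.

In \(\D\), the diagram of isometries \(\dots\to(x_1)\to(x_0)\) has two cones from \((\bot)\) and four cones from \((x_0)\), counting zero cones. A limit would therefore be a one-element family \((l)\) such that exactly three elements of \(P\) are less than or equal to \(l\). There is no such \(l\). As \(\D\) is self-dual, it does not have directed colimits.
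\end{example}

\end{document}
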